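# Compatibility fans of graphs are polytopal; denominator fans of type D need not be

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manneville and Pilaud attached two complete simplicial fans, the primal and the dual compatibility fan, to each maximal tubing of a graph. They conjectured that these are normal fans of polytopes. We prove this for all graphs and all initial tubings, with explicit integer inequalities in the dual case. We also show that the corresponding statement for finite type cluster algebras is false: for every $n\ge16$, some denominator vector fan of type $D_n$ is not polytopal. For design tubings, polytopality holds in the primal case and can fail in the dual case.

## 1. Introduction

### The problem

For a simplicial complex $\Delta$ on a finite set $I$, put
$$C(\Delta)=\{\lambda\in\mathbb R_{\ge0}^I:\operatorname{supp}\lambda\in\Delta\}.$$
A family $(d_i)_{i\in I}$ in $\mathbb R^n$ *realizes* $\Delta$ if $\lambda\mapsto\sum\lambda_id_i$ is a bijection $C(\Delta)\to\mathbb R^n$. Equivalently, the cones spanned by the faces of $\Delta$ form a complete simplicial fan isomorphic to $\Delta$. The family is *polytopal* if it realizes $\Delta$ and this fan is the normal fan of a polytope.

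Let $G$ be a finite graph on $V$. A *tube* is a nonempty set $t\subseteq V$ inducing a connected subgraph. It is *proper* if it is not a component of $G$. Write $N(t)$ for the set of vertices outside $t$ that are adjacent to $t$.

Two tubes are *compatible* if they are nested, or disjoint and non-adjacent. A *tubing* is a set of pairwise compatible proper tubes. The tubings form the *nested complex* $\mathcal N(G)$. It is an $(n-1)$-sphere dual to the graph associahedron [CD], where $n$ is $|V|$ minus the number of components.

Manneville and Pilaud [MP] defined the *compatibility degree*
$$(t\,\|\,t')=\begin{cases}-1& t=t',\\ |N(t)\cap t'|& t\not\subseteq t',\\ 0&t\subsetneq t'.\end{cases}$$
It vanishes on distinct compatible tubes. Given an initial maximal tubing $T^\circ$, the *primal* and *dual compatibility vectors* of $t$ are
$$d(t)=\big((t^\circ\|\,t)\big)_{t^\circ\in T^\circ},\qquad d^*(t)=\big((t\,\|\,t^\circ)\big)_{t^\circ\in T^\circ}.$$
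They are modelled on denominator vectors of finite type cluster algebras, whose entries are also compatibility degrees [FZ, CP]. Paths give type $A$, and cycles give types $B$ and $C$.

### Previous results

- Chapoton, Fomin and Zelevinsky [CFZ] proved that the denominator vectors for a bipartite seed of finite type are polytopal. See Stella [S] for acyclic seeds.
- Santos proved polytopality for every seed of type $A$ [CSZ, §5].
- Manneville and Pilaud [MP] proved that $d$ and $d^*$ realize $\mathcal N(G)$ for all $G$ and $T^\circ$. They proved polytopality in special cases, chiefly paths, cycles and graphs with at most four vertices. They left the general case as a conjecture [MP, §5].
- Hohlweg, Pilaud and Stella [HPS] proved that the related **g**-vector fans are polytopal for every seed of every finite type.

I know of no further progress on the conjecture, and of no earlier non-polytopal denominator fan of finite type.

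### New results

**Theorem A.** For every graph $G$ and every maximal tubing $T^\circ$, both the primal and the dual compatibility vectors are polytopal.

The proof does not use the fan theorem of [MP], so it also reproves that theorem.

**Theorem B.** For every $n\ge16$, the cluster algebra of type $D_n$ has a seed whose denominator vectors are not a polytopal family for the cluster complex.

Manneville and Pilaud also extend their construction to the *design nested complex* $\mathcal N^\square(G)$, a sphere of dimension $|V|-1$ [DHV]. Its vertices are all tubes, proper or not, together with one *square* $v^\square$ for each $v\in V$. Its faces are the pairwise compatible sets, where any two squares are compatible and $v^\square$ is compatible with $t$ exactly when $v\notin t$. The degree is extended by
$$(v^\square\|\,t)=(t\,\|\,v^\square)=[v\in t],\qquad (u^\square\|\,v^\square)=-[u=v],$$
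where $[\cdot]$ denotes an indicator. Primal and dual vectors are defined as before.

**Theorem C.** For every graph and every initial facet of $\mathcal N^\square(G)$, the primal vectors are polytopal. There is a graph with 35 vertices and an initial facet for which the dual vectors are not.

### Method

The starting point is the construction of pseudograph associahedra by Carr, Devadoss and Forcey [CDF], which extends Devadoss's exponential weights [D]. They truncate in ordered stages. They also put the right-hand sides on widely separated scales, so that two incompatible tubes are never tight at the same point.

For the dual fans we follow this scheme, with one scale for each level of the initial tubing (§3). For the primal fans, the stages are the steps of a procedure that recovers a weighted tubing from its vector, and each step gets its own scale (§4). The negative results are proved in §§5–6.

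## 2. Preliminaries

### Elimination forests

An *elimination forest* of a graph is built recursively. Choose a root in each component, delete it, and attach below it an elimination forest of the rest of that component.

Let $t_v$ be the set of descendants of $v$, including $v$. Let $\pi(v)$ be the parent of $v$. Each $t_v$ is a tube, and the components of $t_v\setminus\{v\}$ are the $t_c$ for the children $c$ of $v$.

The following descriptions are standard. The maximal tubings of $G$ are the sets $\{t_v: v\text{ not a root}\}$ given by elimination forests of $G$. The facets of $\mathcal N^\square(G)$ are the sets
$$\{w^\square:w\in W\}\cup\{t_v:v\in V\setminus W\}$$
given by a subset $W\subseteq V$ and an elimination forest of $G-W$. For ordinary tubings we set $W=\varnothing$.

Put $N_v=N(t_v)$, computed in $G$. The recursion gives two facts.

- **(F1)** Every vertex of $N_v$ lies in $W$ or is a proper ancestor of $v$.
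- **(F2)** If $c$ is a child of $v$, then $v\in N_c\subseteq N_v\cup\{v\}$.

### Two standard criteria

Suppose $(d_i)$ realizes $\Delta$. Through the bijection $C(\Delta)\to\mathbb R^n$, a linear form $f$ on $\mathbb R^I$ becomes a function on $\mathbb R^n$ that is linear on each cone. For a facet $F$ of $\Delta$, let $f^F$ be the linear function on $\mathbb R^n$ that agrees with it on the cone of $F$. For adjacent facets $F,F'$ with $F'\setminus F=\{i'\}$, define the *bend*
$$\kappa_{F,F'}(f)=f^{F'}(d_{i'})-f^F(d_{i'}).$$

**Wall criterion** [CFZ, Lemma 2.1]. If a linear form $h$ has all bends positive, then the fan is the normal fan of the polytope $\{p:\langle d_i,p\rangle\le h(e_i)\text{ for all }i\}$. Here $(e_i)$ is the standard basis of $\mathbb R^I$.

For the negative results we use the following.

**Lemma 1.** Let $(d_i)$ be polytopal, with polytope $P$, and put $h(i)=\max_{p\in P}\langle d_i,p\rangle$. Suppose that
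$$\sum_{i\in A}a_id_i=\sum_{j\in F}b_jd_j,$$
where $F\in\Delta$, $A\not\subseteq F$, all $a_i>0$, and the $b_j$ are arbitrary reals. Then
$$\sum_{i\in A}a_ih(i)>\sum_{j\in F}b_jh(j).$$

*Proof.* Take $p$ in the relative interior of the face of $P$ dual to $F$. Then $\langle d_i,p\rangle\le h(i)$ for all $i$, with equality exactly when $i\in F$. Pair the relation with $p$. ∎

## 3. The dual fans

Fix the elimination forest of $T^\circ$. Every tube $t$ has a unique *top* $\rho$, meaning a vertex with $\rho\in t\subseteq t_\rho$. To see this, take the smallest $t_\rho$ containing $t$. If $\rho\notin t$, then the connected set $t$ lies in $t_c$ for a child $c$ of $\rho$, contradicting minimality.

Call a proper tube *initial* if it belongs to $T^\circ$. For a non-initial proper tube $t$ with top $\rho$, put
$$\partial t=N(t)\cap t_\rho .$$
This set is nonempty, since $t_\rho$ is connected and $t\ne t_\rho$.

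Give the roots depth 1, and set $s_v=3^{|V|\operatorname{depth}(v)}$. For a non-initial tube $t$ with top $\rho$, set $\eta(t)=s_\rho3^{-|t|}$. Define positive integers
$$h(t)=\begin{cases}2s_v& t=t_v\text{ initial},\\ s_\rho|\partial t|-\eta(t)& t\text{ non-initial with top }\rho.\end{cases}$$

**Theorem 2.** The set
$$Q=\{p\in\mathbb R^n:\langle d^*(t),p\rangle\le h(t)\text{ for all proper tubes }t\}$$
is a simple polytope. Its normal fan is the dual compatibility fan, and it realizes $\mathcal N(G)$.

*Proof.* The coordinates $p_v$ are indexed by the non-root vertices. Define $q\in\mathbb R^V$ by $q_r=0$ for roots $r$ and $p_v=q_v-q_{\pi(v)}$ otherwise. The inequality of the initial tube $t_v$ is
$$q_{\pi(v)}-q_v\le 2s_v. \tag{1}$$

Now let $t$ be non-initial with top $\rho$. Since $t\subseteq t_v$ exactly when $\rho\in t_v$,
$$\langle d^*(t),p\rangle=\sum_{u\in N(t)}\ \sum_{v:\ u\in t_v,\ \rho\notin t_v}p_v .$$
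If $u\in t_\rho$, the inner sum telescopes to $q_u-q_\rho$. Otherwise $u$ is an ancestor of $\rho$ by (F1), and the inner sum is empty. Put
$$\delta(v,u)=s_v+q_v-q_u\qquad(u\in t_v).$$
The inequality of $t$ then reads
$$\sum_{u\in\partial t}\delta(\rho,u)\ge\eta(t). \tag{2}$$

Fix $p\in Q$, and call a tube *tight* if its inequality is an equality at $p$.

**(a)** *We have $\delta(v,u)>0$ for all $u\in t_v$.*

This is clear for $u=v$. Otherwise let $t$ be the component of $t_v\setminus\{u\}$ containing $v$. It is non-initial, has top $v$, and satisfies $\partial t=\{u\}$. Apply (2).

**(b)** *If $t$ is tight and non-initial with top $v$, then $\delta(v,u)\le\eta(t)$ for $u\in\partial t$, and $\delta(v,u)\ge2\eta(t)$ for $u\in t$.*

The first assertion follows from (a) and equality in (2). For $u=v$ the second holds because $\delta(v,v)=s_v\ge3\eta(t)$.

For $u\in t\setminus\{v\}$, let $t'$ be the component of $t\setminus\{u\}$ containing $v$. It has top $v$, and it satisfies $\eta(t')\ge3\eta(t)$ and $\partial t'\subseteq\partial t\cup\{u\}$. By (2) and (a),
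$$3\eta(t)\le\sum_{u'\in\partial t'}\delta(v,u')\le\eta(t)+\delta(v,u).$$

**(c)** *If $t$ is tight with top $\rho$, and $v$ is a proper ancestor of $\rho$, then $\delta(v,u)>s_v$ for all $u\in t$.*

We first find $u'\in t_v$ with $q_{u'}-q_u\ge s_v$. If $t$ is non-initial, take any $u'\in\partial t$. By (b),
$$q_{u'}-q_u=\delta(\rho,u)-\delta(\rho,u')\ge\eta(t)\ge s_\rho3^{-|V|}\ge s_v .$$
If $t=t_\rho$, take $u'=\pi(\rho)$. Equality in (1) and (a) give
$$q_{u'}-q_u=s_\rho+\delta(\rho,u)>s_v.$$
In both cases (a) yields $\delta(v,u)=\delta(v,u')+q_{u'}-q_u>s_v$.

**(d)** *Any two tight tubes are compatible.*

Suppose $t,t'$ are tight and incompatible. Then $t\cup t'$ is a tube. Let $v$ be its top, and assume without loss of generality that $v\in t$.

Since $t\subsetneq t\cup t'\subseteq t_v$, the tube $t$ is non-initial with top $v$. Since $t\cup t'$ is connected, there is some $u\in t'\cap\partial t$. By (b), $\delta(v,u)\le\eta(t)<s_v$.

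By (c), the top of $t'$ cannot be a proper descendant of $v$, so it equals $v$. Thus $t'$ is also non-initial with top $v$, and (b) gives
$$2\eta(t')\le\delta(v,u)\le\eta(t).$$
Exchanging the roles of $t$ and $t'$ gives $2\eta(t)\le\eta(t')$. This is a contradiction.

**Conclusion.** By (1) and (a), $-2s_v\le p_v<s_{\pi(v)}$ on $Q$, so $Q$ is bounded. It contains the origin in its interior because $h>0$.

At a vertex of $Q$ the tight normals span $\mathbb R^n$. By (d) the tight tubes form a tubing, which has at most $n$ elements. They therefore form a maximal tubing $T$, and their normals are a basis.

For $t\in T$, relaxing the equality of $t$ gives an edge of $Q$. The tubing at the other end of this edge contains $T\setminus\{t\}$ and differs from $T$. It is therefore the other facet of the sphere $\mathcal N(G)$ containing $T\setminus\{t\}$.

The facet adjacency graph of a sphere is connected, so every maximal tubing occurs at a vertex. Hence the faces of $Q$ correspond exactly to the tubings, with the required normal cones. ∎

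## 4. The primal fans

### 4.1 Inversion by maxima implies polytopality

Let $\Delta$ be a simplicial $(n-1)$-sphere on $I$, and let $(d_i)_{i\in I}$ be any vectors in $\mathbb R^n$. Let $y_1,\dots,y_n$ be the coordinates of $y(\lambda)=\sum\lambda_id_i$, viewed as linear forms on $\mathbb R^I$.

A *tower* is a sequence $f_1,\dots,f_m$ of linear forms on $\mathbb R^I$ with two properties:

1. On $C(\Delta)$, each $f_j$ equals the maximum of finitely many forms from $L_{j-1}=\operatorname{span}(y_1,\dots,y_n,f_1,\dots,f_{j-1})$.
2. $L_m$ contains every linear form on $\mathbb R^I$.

**Lemma 3.** If a tower exists, then $(d_i)$ is polytopal. The right-hand sides may be taken from $h=\sum_j\varepsilon^jf_j$, for any sufficiently small $\varepsilon>0$.

The convexity argument is a variant of the usual perturbation argument for regular refinements [DRS, §2.3].

*Proof.* By induction on $j$, the vector $y(\lambda)$ determines every $f_j(\lambda)$ for $\lambda\in C(\Delta)$. By property 2 it determines $\lambda$. So $y$ is injective on $C(\Delta)$, which is homeomorphic to $\mathbb R^n$.

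By invariance of domain the image is open. It contains $0$ and is closed under positive scaling, so it is all of $\mathbb R^n$. Thus $(d_i)$ realizes $\Delta$.

Fix adjacent facets $F,F'$ with $F'\setminus F=\{i'\}$, and write $\kappa=\kappa_{F,F'}$. The map $\kappa$ is linear and vanishes on each $y_k$. It takes the value 1 on the coordinate form $\lambda_{i'}$. Hence there is a least $j$ with $\kappa(f_j)\ne0$.

Every form in $L_{j-1}$ has zero bend, so it is given by a single linear function on the union of the two cones. On that union, therefore,
$$f_j=\max(g_1,\dots,g_r)$$
for some linear functions $g_a$ on $\mathbb R^n$. The cone of $F$ is full-dimensional, so $f_j^F$ is one of the $g_a$. It follows that $f_j^F(d_{i'})\le f_j^{F'}(d_{i'})$. Since $\kappa(f_j)\neq0$, we get $\kappa(f_j)>0$.

Hence $\kappa(h)>0$ for small $\varepsilon$. There are finitely many walls, so the wall criterion applies. ∎

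### 4.2 Recovering a weighted tubing

We treat the design complex first. Fix an initial facet, given by $W$ and an elimination forest of $G-W$.

A point of $C(\mathcal N^\square(G))$ has weights $\lambda_t$ on tubes and $\mu_u$ on squares. Call $t$ *present* if $\lambda_t>0$. For a tube $S$, a vertex $u$, and a vertex $v\notin W$, define the linear forms
$$m(S)=\sum_{t\supseteq S}\lambda_t,\qquad x_u=m(\{u\}),\qquad m_v=m(t_v),$$
$$\ell_v=\lambda_{t_v},\qquad \sigma_v=\sum_{u\in t_v}\mu_u .$$
All identities below that involve a maximum or minimum are asserted on $C(\mathcal N^\square(G))$. We write $a^+=\max(0,a)$.

Compatibility of squares with tubes gives
$$x_u>0\Rightarrow\mu_u=0,\qquad m_v>0\Rightarrow\sigma_v=0. \tag{3}$$

For every tube $S$,
$$m(S)=\min_{u\in S}x_u. \tag{4}$$
The inequality $\le$ is clear. For the converse, consider the maximal members of the family of present tubes that do not contain $S$. They are pairwise disjoint and non-adjacent, and none contains $S$. So they cannot cover the connected set $S$. An uncovered vertex $u\in S$ satisfies $x_u=m(S)$.

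For $u\in N_v$ define the linear form $g_{u,v}=x_u-m(t_v\cup\{u\})$. It is the total weight of the tubes that contain $u$ but do not contain $t_v$. By (4),
$$g_{u,v}=(x_u-m_v)^+. \tag{5}$$

By the definition of the degree, the coordinates of the weighted sum of primal vectors are
$$y_w=x_w-\mu_w\quad(w\in W),\qquad y_v=\sum_{u\in N_v}g_{u,v}+\sigma_v-\ell_v\quad(v\notin W).$$

If $\ell_v>0$, every other member of the support is compatible with $t_v$, so $y_v=-\ell_v$. If $\ell_v=0$, then $y_v\ge0$. Together with (3), this gives
$$x_w=\max(0,y_w),\qquad \ell_v=\max(0,-y_v). \tag{6}$$
Put $Y_v=y_v+\ell_v$. As linear forms,
$$Y_v=\sum_{u\in N_v}g_{u,v}+\sigma_v. \tag{7}$$

**Lemma 4.** For $v\notin W$,
$$m_v-\ell_v=\max\left(\{0\}\cup\left\{\frac{\sum_{u\in S}x_u-Y_v}{|S|}:\ \varnothing\ne S\subseteq N_v\right\}\right).$$

*Proof.* Let $m'=m_v-\ell_v\ge0$. This is the total weight of the tubes strictly containing $t_v$.

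We claim that $g_{u,v}=(x_u-m')^+$ for $u\in N_v$. If $\ell_v=0$, this is (5). If $\ell_v>0$, every present tube containing $u$ strictly contains $t_v$. Then $x_u\le m'$ and both sides vanish.

By (7), every nonempty $S\subseteq N_v$ therefore satisfies
$$Y_v\ge\sum_{u\in S}(x_u-m'). \tag{8}$$
So the maximum is at most $m'$. This settles the case $m'=0$.

Suppose $m'>0$. Then $\sigma_v=0$ by (3). The present tubes strictly containing $t_v$ form a nonempty chain. Its smallest member contains some $u\in N_v$, and this $u$ has $x_u\ge m'$. Hence $S=\{u\in N_v:x_u\ge m'\}$ is nonempty, and it gives equality in (8). ∎

**Lemma 5.** Let $v\notin W$, and let $K$ be its set of children. For $c\in K$ put
$$b_c=Y_c-\sum_{u\in N_c\setminus\{v\}}g_{u,v},$$
which is defined by (F2). Then
$$x_v-m_v=\max\left(\{0\}\cup\left\{\frac{\sum_{c\in S}b_c-\sigma_v}{|S|}:\ \varnothing\ne S\subseteq K\right\}\right).$$

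*Proof.* Let $z=x_v-m_v\ge0$. By (5), (7) and (F2),
$$b_c=(x_v-m_c)^++\sigma_c+\sum_{u\in N_c\setminus\{v\}}\big[(x_u-m_c)^+-(x_u-m_v)^+\big].$$
Since $m_c\ge m_v$, we get $b_c\le z+\sigma_c$, with equality whenever $m_c=m_v$. Also
$$\sigma_v=\mu_v+\sum_{c\in K}\sigma_c. \tag{9}$$
Thus $\sum_{c\in S}b_c\le|S|z+\sigma_v$ for all $S\subseteq K$, and the maximum is at most $z$. This settles the case $z=0$.

Suppose $z>0$. By (4), $m_v$ is the minimum of $x_v$ and the $m_c$ for $c\in K$. So $S=\{c\in K:m_c=m_v\}$ is nonempty.

Since $x_v>0$, (3) gives $\mu_v=0$. For $c\in K\setminus S$ we have $m_c>0$, so $\sigma_c=0$. By (9), $\sigma_v=\sum_{c\in S}\sigma_c$. Therefore $\sum_{c\in S}b_c=|S|z+\sigma_v$. ∎

### 4.3 The tower

List linear forms in the following order.

1. The forms $x_w$ for $w\in W$ and $\ell_v$ for $v\notin W$, using (6).
2. For each $v\notin W$, taking ancestors before descendants:
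   - the form $m_v-\ell_v$, using Lemma 4;
   - the forms $g_{u,v}$ for $u\in N_v$, using (5);
   - the form $x_v-m_v$, using Lemma 5.
3. For every tube $S$, the form $-m(S)=\max_{u\in S}(-x_u)$, using (4).

Call a form *available* if it lies in the span of the $y$'s and the forms already listed. We check that each maximum involves only available forms.

After step 1, every $Y_v$ is available. When step 2 reaches $v$, every $x_u$ with $u\in N_v$ is available by (F1). So Lemma 4 applies, and $m_v$ becomes available. The $g_{u,v}$ follow. Then $\sigma_v$ is available by (7), and so are the $b_c$. So Lemma 5 applies, and $x_v$ becomes available. Step 3 uses only the $x_u$.

At the end, all $\lambda_t$ are available by Möbius inversion of $m(S)=\sum_{t\supseteq S}\lambda_t$. The square weights are available from $\mu_w=x_w-y_w$ and from (9). So the list is a tower, and Lemma 3 proves the first assertion of Theorem C.

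For the ordinary complex $\mathcal N(G)$, take $W=\varnothing$ and the elimination forest of $T^\circ$. Restrict all forms to the coordinate subspace where the squares and the components of $G$ have weight zero. This subspace meets $C(\mathcal N^\square(G))$ in $C(\mathcal N(G))$.

On it, $y_r=0$ for each root $r$, and the remaining $y_v$ are the coordinates of $\sum\lambda_td(t)$. The restricted list is therefore a tower for $\mathcal N(G)$. Lemma 3 proves the primal half of Theorem A, and Theorem 2 is the dual half. ∎

## 5. Proof of Theorem B

We use the model of Fomin, Shapiro and Thurston [FST, §§7–8]. The cluster variables of type $D_n$ correspond to the tagged arcs of a once-punctured $n$-gon. These are the *chords*, which join two boundary vertices, and the *radii*, which join a boundary vertex to the puncture and are either plain or notched.

The pairing of two distinct tagged arcs is as follows.

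- If at least one is a chord, it is their minimal number of crossings.
- For two radii, it is 1 if both their tags and their boundary endpoints differ, and 0 otherwise.

Distinct arcs are compatible exactly when their pairing is 0. The denominator vector of a non-initial arc lists its pairings with the initial arcs [FST, Theorem 8.6].

**The seed.** First let $n=16$. Label the boundary vertices cyclically $v_1,w_1,\dots,v_8,w_8$, with indices modulo 8. The initial cluster consists of

- the plain radii $a_i$ at $v_i$;
- the chords $b_i$ from $v_i$ to $v_{i+1}$ that cut off only $w_i$ from the puncture.

Let $A_i,B_i$ be the corresponding basis vectors, and put $\Omega=A_1+\dots+A_8$. We use the following arcs, and denote an arc and its vector by the same symbol.

| Arc | Description | Denominator vector |
|---|---|---|
| $\alpha_i$ | notched radius at $v_i$ | $\Omega-A_i$ |
| $\beta_i$ | notched radius at $w_i$ | $\Omega+B_i$ |
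| $\gamma_{i,k}$, $1\le k\le4$ | chord from $w_i$ to $w_{i+k}$ cutting off the boundary vertices from $v_{i+1}$ to $v_{i+k}$ | $B_i+A_{i+1}+\dots+A_{i+k}+B_{i+k}$ |

Suppose the family is polytopal, with support values $h$. The notched radii are pairwise compatible. After translating a point of the corresponding face to the origin, we have $h(\alpha_i)=h(\beta_i)=0$ for all $i$. Put
$$c_k=\sum_{i=1}^8h(\gamma_{i,k}).$$

**A lower bound.** For $1\le k\le3$, the set
$$F=\{\gamma_{i,k},\ \gamma_{i+k,1},\ \beta_i,\ \beta_{i+k},\ \beta_{i+k+1}\}\cup\{\alpha_j:j\notin\{i+1,\dots,i+k+1\}\}$$
is a face of the cluster complex. Work modulo the span of the radii in $F$. Then
$$B_i\equiv B_{i+k}\equiv B_{i+k+1}\equiv-\Omega,$$
and $A_j\equiv\Omega$ for the $7-k$ indices $j$ with $\alpha_j\in F$. Hence $A_{i+1}+\dots+A_{i+k+1}\equiv(k-6)\Omega$. It follows that
$$\gamma_{i,k+1}\equiv(k-8)\Omega,\qquad \gamma_{i,k}+\gamma_{i+k,1}\equiv(k-10)\Omega,$$
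and so
$$(10-k)\gamma_{i,k+1}\equiv(8-k)(\gamma_{i,k}+\gamma_{i+k,1}).$$
Apply Lemma 1, in which the radii contribute zero, and sum over $i$:
$$(10-k)c_{k+1}>(8-k)(c_k+c_1).$$
For $k=1,2,3$ in turn this gives
$$c_2>\tfrac{14}9c_1,\qquad c_3>\tfrac{23}{12}c_1,\qquad c_4>\tfrac{25}{12}c_1.$$
Therefore
$$c_3+c_4>4c_1. \tag{10}$$

**An upper bound.** The set
$$F'=\{\gamma_{i,1},\ \gamma_{i+1,3},\ \gamma_{i+4,4},\ \beta_i,\ \beta_{i+1},\ \beta_{i+4}\}$$
is also a face: its three chords bound a triangle around the puncture. Modulo its three radii,
$$\gamma_{i,1}+\gamma_{i+1,3}+\gamma_{i+4,4}\equiv-5\Omega,\qquad \alpha_{i+1}+\gamma_{i,1}\equiv-\Omega.$$
Hence
$$5\alpha_{i+1}\equiv\gamma_{i+1,3}+\gamma_{i+4,4}-4\gamma_{i,1}.$$
Lemma 1, summed over $i$, gives $0>c_3+c_4-4c_1$. This contradicts (10).

**Larger $n$.** Insert $n-16$ new boundary vertices between $v_1$ and $w_1$. Add to the initial cluster the chord from $v_1$ to $w_1$ that cuts them off, together with any triangulation of the polygon cut off. None of the arcs $\alpha_i,\beta_i,\gamma_{i,k}$ crosses a new initial arc. Their vectors are only padded with zeros, and the same argument applies. ∎

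**Remark.** Fu and Geng [FG] proved that in finite type distinct cluster monomials have distinct denominator vectors. Since all cones are rational, this makes the map $C(\Delta)\to\mathbb R^n$ injective, and hence bijective as in Lemma 3. So the vectors in Theorem B do form a complete simplicial fan, and only polytopality fails. The proof above does not depend on this.

## 6. The dual design vectors

We prove the second assertion of Theorem C. Start with a 5-cycle $u_1,\dots,u_5$. Replace each edge by a bundle of six parallel edges, and subdivide each of these once. Let $W$ be the set of the 30 subdivision vertices.

Take the initial facet consisting of the squares $w^\square$ for $w\in W$ and the singletons $\{u_i\}$. Every tube $t$ meeting $W$ then has
$$d^*(t)=\sum_{w\in t\cap W}e_w+\sum_{u_i\in N(t)}e_{u_i}.$$

Let $F_0$ be the face consisting of the tube $V$ and all singleton tubes $\{w\}$ with $w\in W$.

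For a cyclic interval $J\subset\mathbb Z/5$ with $1\le|J|\le4$, let $\tau_J$ consist of the $u_j$ with $j\in J$ and all their neighbors. Each $\tau_J$ is a tube compatible with all of $F_0$. Two such tubes are compatible when their intervals are nested, or disjoint and non-adjacent.

Define a linear map $\varphi:\mathbb R^{35}\to\mathbb R^5$ by $e_{u_i}\mapsto-e_i$, and $e_w\mapsto e_i+e_{i+1}$ when $w$ lies between $u_i$ and $u_{i+1}$. Its kernel is spanned by the vectors $d^*(\{w\})$, and $\varphi(d^*(V))=(12,\dots,12)$. So a relation among the vectors $z_J=\varphi(d^*(\tau_J))$ modulo $(1,\dots,1)$ lifts to a relation among the $d^*(\tau_J)$ modulo the vectors of $F_0$.

Up to rotation,
$$z_1=(12,5,0,0,5),\qquad z_{12}=(12,12,5,0,5),$$
$$z_{123}=(12,12,12,5,5),\qquad z_{1234}=(12,12,12,12,11).$$
Modulo $(1,\dots,1)$, direct substitution gives
$$\begin{aligned}
z_{12}+z_{23}&\equiv z_2+z_{123},\\
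2z_{1234}+2z_{3451}&\equiv z_1+z_{34},\\
49z_1+49z_2+25z_{123}&\equiv84z_{12}+175z_{1234}.
\end{aligned}$$
In each line, the tubes on the right form a face together with $F_0$.

Suppose the family is polytopal, and translate so that $h=0$ on $F_0$. Put $H_k=\sum_{|J|=k}h(\tau_J)$. Since $\sum_{|J|=k}z_J\equiv0$, Lemma 1 with $F=F_0$ gives $H_k>0$. Applying Lemma 1 to the three relations and summing over rotations gives
$$2H_2>H_1+H_3,\qquad 4H_4>H_1+H_2,\qquad 98H_1+25H_3>84H_2+175H_4 .$$
Substituting the first two inequalities into the third yields $117H_1>311H_2$. The first also gives $H_1<2H_2$. Hence $234H_2>311H_2$, contradicting $H_2>0$. ∎

## 7. What is not decided here

Theorem A settles the conjecture of [MP] in full. Theorem B refutes its analogue for finite type cluster algebras, but I do not claim that rank 16 is minimal. The methods above do not decide polytopality for all seeds of types $D_n$ with $4\le n\le15$, $E_6$, $E_7$, $E_8$ or $F_4$.
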